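# Self-avoiding semiflexible polymers in a channel: from the Odijk regime to the extended de Gennes regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a wormlike chain in $\mathbb R^3$, of persistence length $1$ and hard-core thickness $w$, confined to a channel of width $D$. For thin chains we determine the extension per unit length, with its sharp constant, uniformly over $w\le D\ll1/w$. It is a function of a single overlap parameter, given by the ground state of an explicit Jacobi matrix. This proves the one-parameter scaling law proposed for the extension of DNA in nanochannels.

## 1. Introduction and results

Our aim is to determine how far a long semiflexible polymer stretches when it is placed in a channel. This is the quantity measured in experiments on confined DNA [17]. However narrow the channel, a chain without self-avoidance turns back at a positive rate, so its extension grows only as the square root of its length. The linear extension of a long chain results from a competition between these hairpins and excluded volume.

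### 1.1. The model

Let $\theta(s)=(\theta_\perp,\theta_z)$ be Brownian motion on $\mathbb S^2$, with generator $\frac12\Delta$. The *ideal wormlike chain* is
$$R(s)=(x(s),z(s))=R(0)+\int_0^s\theta\in\mathbb R^2\times\mathbb R .$$
We call $\xi=(x,\theta)$ its state. Fix a bounded convex open set $\Omega\subset\mathbb R^2$ containing the origin. Let $z(0)=0$ and let $\xi(0)$ be uniform in $D\Omega\times\mathbb S^2$. The polymer measure $\mathsf P_L^{D,w}$ is the law of $R|_{[0,L]}$ conditioned on
$$x(s)\in D\Omega\ \text{ for all }s,\qquad |R(s)-R(s')|\ge w\ \text{ whenever }|s-s'|\ge1 .$$
Thus the hard core acts between points at least one persistence length apart along the chain. The *extension* is $X_L=\max z-\min z$.

The scaling parameter is defined through the ideal chain. Conditioned to stay in the channel forever, that chain has an invariant density $\rho(x,\theta)$ and a diffusion constant $\sigma^2=\lim_L\operatorname{Var}z(L)/L$ (see Sect. 2.2). With $d\theta$ the uniform probability measure, set
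$$\beta=w\int\rho(x,\theta)\rho(x,\theta')\,|\theta\times\theta'|\,dx\,d\theta\,d\theta',\qquad \alpha=\beta\sigma^2. \tag{1.1}$$
The meaning of $\alpha$ is explained in the Appendix.

For $\alpha>0$, let
$$a(\alpha)=\min_f\frac{\sum_{m\ge0}\big[(m+1)(f_{m+1}-f_m)^2+2\alpha m(2m+1)f_m^2\big]}{\sum_{m\ge0}(2m+1)f_m^2}. \tag{1.2}$$
The minimizer is unique up to a factor, and we use it to define
$$F(\alpha)=\frac{\sum_m f_m^2}{\sum_m(2m+1)f_m^2}.$$

### 1.2. Main results

**Theorem 1.1.** *For every $\delta>0$ there is $\varepsilon_0=\varepsilon_0(\delta,\Omega)>0$ with the following property. If $0<w\le D$ and $w(1+D)\le\varepsilon_0$, then for some $c>0$ and all large $L$,*
$$\mathsf P_L^{D,w}\Big((1-\delta)F(\alpha)L\le|z(L)|\le X_L\le(1+\delta)F(\alpha)L\Big)\ge1-e^{-cL}.$$

Let $b^*\approx1.11$ be the speed of the one-dimensional Edwards model [7, 20]. Let $\psi$ be the $L^2$-normalized Dirichlet ground state of $\Omega$.

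**Theorem 1.2.** *We have $F(\alpha)\sim b^*\alpha^{1/3}$ as $\alpha\to0$, and $F(\alpha)\to1$ as $\alpha\to\infty$. Moreover, $e^{c/D}\le\alpha/w\le e^{C/D}$ for small $D$, and*
$$\alpha\sim\frac{\pi w}{6D^2}\int_\Omega\psi^4\qquad\text{as }D\to\infty .$$

**Remark 1.1.**

1. In a narrow channel the chain is fully stretched exactly when $\alpha\to\infty$. This is the *Odijk regime*. For bounded $\alpha$ a positive fraction of the chain is folded back, which is the *backfolded Odijk regime*.
2. For $1\ll D\ll1/w$ we obtain the *extended de Gennes regime*. In a square channel of side $D$, restoring the persistence length $\ell_p$,
$$X_L/L\sim b^*(3\pi/8)^{1/3}(w\ell_p/D^2)^{1/3}.$$
3. The condition $D\ll1/w$ is expected to be sharp. Wider channels should be governed by the exponent of the three-dimensional self-avoiding walk [3]. We prove nothing about them.

The regimes above were identified by scaling arguments, notably by Odijk [14, 15]. Werner and Mehlig [19] obtained the constant in Remark 1.1(2) by a heuristic mapping to the Edwards model. Werner, Cheong, Gupta, Dorfman and Mehlig [18] proposed that one parameter, essentially (1.1), governs the whole range through a weakly self-avoiding telegraph process. They studied that process by simulations and asymptotics; see also [16].

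On the mathematical side, Hryniv and Velenik [11] found the order of the confinement free energy in an effective model which has neither hairpins nor self-avoidance. Self-avoiding walks in a fixed lattice tube are ballistic [1]. The work closest to ours is that of van der Hofstad, den Hollander and König [9]. They prove convergence to the Edwards speed for weakly interacting one-dimensional walks, including a walk in a strip whose transverse coordinates are independent and uniform. We borrow from them the idea of cutting the chain into segments that are long on the Edwards scale. To our knowledge, none of the three regimes had been established for the self-avoiding wormlike chain.

## 2. Scaling properties of the confined chain

It suffices to argue along sequences with $w\le D$ and $\varepsilon:=w(1+D)\to0$, on which $D$ and $\alpha$ converge in $[0,\infty]$. We call the channel *narrow* if $D\to0$, *wide* if $D\to\infty$, and *intermediate* otherwise. Statements hold far enough along the sequence, with constants $c,C$ uniform along it. We pass to subsequences freely.

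### 2.1. Free self-avoiding chains

In a wide channel the ideal chain may touch itself many times before it meets a wall. We first show that forbidding these contacts does not change its large-scale behaviour.

Let $\mathsf P_t$ be the law of the unconfined self-avoiding chain of length $t$, with $R(0)=0$. We write $\otimes$ for concatenation with matching directions.

**Lemma 2.1.** *There is $C$ such that, for $t\ge\frac12$ and $0\le w\sqrt t\le1/C$:*

*(a) For $s\le t$, the law $\mathsf P_t$ is $\mathsf P_s\otimes\mathsf P_{t-s}$ conditioned on an event of probability at least $1-Cw\sqrt t$.*

*(b) $\mathsf E_t\exp(\operatorname{diam}R/(C\sqrt t))\le4$, and the density of $(R(t),\theta(t))$ is at most $Ct^{-3/2}e^{-|R|/(C\sqrt t)}$.*

*(c) If $t\to\infty$ and $w\sqrt t\to0$, then $R(t\,\cdot)/\sqrt t$ converges to Brownian motion with variance $2/3$ per coordinate. The pair $(R(t)/\sqrt t,\theta(t))$ converges in total variation, and its second component becomes uniform and independent.*

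*Proof.* The ideal chain satisfies the parabolic Hörmander condition. By [12], there is $\kappa$ such that its endpoint density is at most
$$C(1\wedge t)^{-\kappa}. \tag{2.1}$$
Suppose that (a) holds with a constant $C_1$ at all lengths up to $t$, and that $\eta(t)=C_1w\sqrt t$ is small. We deduce (b) and (c), with constants independent of $C_1$, and then close the induction.

*Moments.* Put $m_1(s)=s^{-1/2}|\mathsf E_sR(s)\cdot\theta(0)|$, and $m_j(s)=s^{-j/2}\mathsf E_s|R(s)|^j$ for $j=2,4$. Under $\mathsf P_s\otimes\mathsf P_s$ the two displacements have independent lengths. Given the direction at the junction, they are independent and have equal means. For $s\ge3$ we also have $|\mathsf E_s\theta(0)\cdot\theta(s)|\le e^{-3}+C\eta\le\frac1{10}$. Hence, with $\eta=\eta(2s)$ and $m_j=m_j(s)$,
$$m_1(2s)\le\tfrac45m_1+C\sqrt{\eta m_2},\qquad m_4(2s)\le\tfrac34m_4+Cm_2^2,$$
$$m_2-C\sqrt{\eta m_4}\le m_2(2s)\le(1+2\eta)(m_2+m_1^2).$$
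Iterate from a length $s_0\ge3$. The sum of the $m_1^2$ is at most $Cm_1(s_0)^2+C\eta(t)\max m_2$, so $m_2$ and $m_4$ stay bounded. For the ideal chain $m_1\to0$ and $m_2\to2$. Taking $s_0$ large shows that $m_2(t)\to2$ in the limit (c).

Kolmogorov's criterion gives tightness and $\mathsf E_s(\operatorname{diam}R)^2\le Cs$. If $\mathsf E_se^{c\operatorname{diam}R/\sqrt s}\le4$, then Cauchy–Schwarz gives $\mathsf E_se^{c\operatorname{diam}R/\sqrt{4s}}\le1+Cc$. The corresponding moment at length $4s$ is therefore at most $2(1+Cc)^4\le4$, for small $c$.

By (a), a stretch of fixed length is asymptotically ideal, and a long ideal stretch forgets its initial direction. Every limit process thus has stationary, independent, isotropic increments. Being continuous, it is the stated Brownian motion.

*Densities.* Define $T_k(s)f(\theta)=\mathsf E_s[e^{ik\cdot R(s)}f(\theta(s))\mid\theta(0)=\theta]$ on $L^2(\mathbb S^2)$, and let $\Pi$ be the projection on constants. By (a) and Schur's test, $T_k(s+s')-T_k(s)T_k(s')=O(\eta)$ in norm. We claim that
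$$\sup_k\|T_k(s)-e^{-|k|^2s/3}\Pi\|\to0\qquad(s\to\infty,\ \eta(s)\to0). \tag{2.2}$$
There are three cases.

- If $|k|^2s$ is bounded, use the weak convergence and split off a long ideal stretch at each end.
- If $|k|^2s\to\infty$ and $k\to0$, split off a stretch of length $M/|k|^2$, with $M$ large, and use the first case.
- If $|k|\ge c$, split off a long ideal stretch. The ideal operator $T_k(1)$ has norm uniformly below $1$ there, because the endpoint has a density.

Let $I(s)=s^{3/2}\int\|T_k(s)\|_{HS}^2\,dk$. We have $\|T_k(s)\|_{HS}\le C$. By (2.2), $\|T_k(s)\|\le\frac12$ when $|k|^2s\ge3$ and $s$ is large. From $\mathsf P_{4s}\le2\mathsf P_s^{\otimes4}$ and Plancherel's theorem,
$$I(4s)\le32s^{3/2}\int\|T_k(s)\|^6\|T_k(s)\|_{HS}^2\,dk\le C+\tfrac12I(s).$$
Together with (2.1), this bounds $I$ on $[\frac14,t]$. Cutting the chain in two and using Cauchy–Schwarz bounds the density by $Cs^{-3/2}$. A second cut gives the exponential factor, since one half must travel at least $|R|/2$. Finally, (2.2) and the bound on $I$ give $L^2$ convergence of the rescaled endpoint density under $\mathsf P_{t/2}^{\otimes2}$. This completes (c).

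*Closing the induction.* Statement (a) is trivial up to length $1$. Consider two parts, each of length at most $t$, and discretize arc length with mesh $w$. A violation of self-avoidance between them gives two grid points within distance $3w$ of each other. Their arc distances from the junction are $iw\le jw$, with $jw\ge\frac12$. The probability of a violation is thus at most
$$C\sum_{j\le t/w+1}j\,w^3(jw)^{-3/2}\le C'w\sqrt t .$$
If one part has length in $(t,t+\frac12]$, first use this estimate to dominate its law by twice the product of its halves. As $C'$ does not depend on $C_1$, a large $C_1$ propagates (a) from $t$ to $t+\frac12$. ∎

### 2.2. Reduction to a random walk

We use a unit of arc length $\tau$ and a unit of height $h$:
$$\tau=D^2,\ h=D\ \text{ in the wide case},\qquad \tau=h=D^{2/3}\ \text{ otherwise}.$$
Put $\Lambda=\log^2(1/\varepsilon)$. The letter $K$ denotes any quantity bounded by $e^{C/\tau}\Lambda^C$.

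We identify states which differ by the reflection $\theta_z\mapsto-\theta_z$, and draw every arc so that it starts with $\theta_z>0$. Its displacement along the channel is written $h\zeta$. It *flips* if it ends with $\theta_z<0$, and $\iota$ is the indicator of this event.

Define a measure $Q(\xi,\cdot)$ on arcs, called *blocks*, as follows.

- In the wide case, restrict $\mathsf P_\tau\otimes\mathsf P_\tau$ to confined arcs. Normalize it so that the induced kernel on states has spectral radius one.
- Otherwise, fix a smooth even function $\vartheta$, with values in $[\frac14,1]$, such that $\vartheta(u)=|u|$ for $|u|\ge\frac12$. Run the ideal chain until the *clock* $\tau^{-1}\int\vartheta(\theta_z)\,ds$ reaches an independent uniform point of $[u_0+1,u_0+2]$, where $u_0$ is a large constant. Restrict to confined arcs $\omega$ and multiply by $e^{\lambda|\omega|}$. Here $|\omega|$ is the length and $\lambda$ is the decay rate of the killed chain.

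The killed kernels have bounded densities at positive times. The Krein–Rutman theorem, with optional stopping in the second case, gives a bounded nonzero $\varphi\ge0$ such that $Q\varphi=\varphi$.

**Lemma 2.2.** *There are a set of states $B$ and a probability measure $\nu$ on $B$, of density at most $Ce^{C/\tau}(1+D)^{-2}$, such that:*

*(a) $Q(\xi,e^{c\operatorname{diam}/h})\le C$, $Q1_{B^c}\le\frac12$, and $Q(\xi,\cdot\cap B)\le C\nu Q$ for all $\xi$.*

*(b) For $\xi\in B$, the measure $Q(\xi,\cdot)$ dominates a measure $Q'(\xi,\cdot)$ of fixed mass $c_0>0$. Under $Q'/c_0$ the final state has law $\nu$ and is independent of $(\zeta,\iota)$. Moreover $\zeta=\zeta'+U$, where $U$ is uniform on $[-\frac12,\frac12]$ and independent of $(\zeta',\iota)$.*

*Proof. Wide case.* Rescale space by $D$. By Lemma 2.1, the positions at finitely many times converge in total variation. Confinement is approximated in probability by confinement at a large finite number of times. Hence the killed kernel of one stretch converges in $L^1$ to that of Brownian motion killed outside $\Omega\times\mathbb R$. It is bounded by $Ce^{-c|\zeta|}$. The same holds for reversed arcs, so the kernel of two stretches converges locally uniformly to a positive limit. Take $B=\Omega'\times\mathbb S^2$ with $\Omega'\subset\Omega$ large and compact, and take $\nu$ uniform. Let $Q'$ have constant density on $B\times[-\frac12,\frac12]\times\{0,1\}$.

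*Other cases.* Use the clock as time and rescale $x$ by $D$. In the narrow case also rescale $\theta_\perp$ by $D^{1/3}$. The coefficients of the generator then converge in $C^\infty_{\rm loc}$ to those of a Hörmander operator. The limit is integrated planar Brownian motion in the narrow case, and a time-changed wormlike chain otherwise.

Hörmander's interior estimates [10] are uniform under such convergence. Applied to the forward equation, they show that the killed densities at times at least $\frac12$ are locally bounded and equicontinuous, uniformly in the initial state. For initial states in a compact set, weak convergence bounds their limits below by the killed density of the limit process. The direction can be steered freely and $\Omega$ is convex, so Bony's maximum principle [2] makes this density positive at times at least $u_0$.

Let $B_0$ be a small rescaled ball around $x=0$, $\theta_\perp=0$, and let $\nu$ be uniform on it. The same argument gives a lower bound on $B_0\times B_0$ at times in $[1,2]$, with additional killing at $|\theta_z|=\frac12$.

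To construct $Q'$, require the chain to be in $B_0$ at time $u_0$. Then keep a part of its continuation which stays in $|\theta_z|>\frac12$ and ends with law $c\nu$, for every value of the remaining clock time. The displacement in this last stage equals, up to sign, that remaining time, which is uniform on $[1,2]$. This proves (b) for every compact $B\supset B_0$. It also gives $\lambda\tau\le C$, and hence the first and third bounds in (a).

For the second bound, suppose that the initial rescaled transverse velocity exceeds $V$. Survival then requires it to change by $V/2$ within a time $C/V$, which is unlikely for large $V$. For bounded initial velocities, the unkilled final state converges uniformly in law to an absolutely continuous limit. A large compact $B$ therefore works. ∎

We now apply Nummelin's splitting [13]. Normalize $\nu(\varphi)=1$. By (a), $\varphi\le C+\frac12\|\varphi\|_\infty$, so $\varphi\le2C$. By (b), $\varphi\ge c_0$ on $B$. Set $Q'=0$ off $B$, and put
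$$Q''=Q-Q',\qquad V=\varphi+c_01_{B^c}.$$
Then $Q''V\le V-c_0/2$, and $V$ is bounded above and below. Consequently
$$\|(Q'')^j\|_{\infty}\le Ce^{-cj}. \tag{2.3}$$
This remains true with the weight $e^{c'\operatorname{diam}/h}$ inserted in each block, for small $c'$.

Let $\mathbf P$ be the Doob transform of $Q$ by $\varphi$, started from $\varphi\nu$. Expand $Q=Q'+Q''$ and cut the curve after each $Q'$-block. This gives *pieces* $\omega_1,\omega_2,\dots$, with initial states $\xi_k$. By Lemma 2.2(b), the triples $(\xi_k,\zeta_k,\iota_k)$ are i.i.d. Given all the triples, the pieces are independent, and the law of $\omega_k$ depends only on the $k$-th triple and on $\xi_{k+1}$.

The orientation and the height after $k$ pieces are
$$v_k=(-1)^{\iota_k}v_{k-1},\qquad S_k=S_{k-1}+v_{k-1}\zeta_k .$$
Put
$$q=\mathbf E\iota,\qquad\bar\zeta=\mathbf E\zeta,\qquad\bar t=\mathbf E|\omega|,\qquad\Sigma^2=\mathbf E(\zeta-\bar\zeta\iota/q)^2 .$$
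Then $S_k+\bar\zeta v_k/(2q)$ is a martingale whose increments have variance $\Sigma^2$. Let $\bar t\rho_\pm$ be the mean occupation density of a piece with initial orientation $\pm$.

**Lemma 2.3.**

*(a) The variables $|\omega|/\tau$ and $\operatorname{diam}\omega/h$ have bounded exponential moments. Also $\zeta=\zeta'+U$ as in Lemma 2.2.*

*(b) The density of $\xi(s)$ under $\mathbf P$ is at most $Ce^{C/\tau}(1+D)^{-2}$. For $u\le K\tau$, the density of $(\xi(s),R(s+u)-R(s))$ is at most*
$$K(1+D)^{-2}u^{-3/2}(1\wedge u)^{-\kappa}.$$

*(c) We have $\sigma^2\sim h^2\Sigma^2/\bar t$. Replacing $\rho$ by $\frac12(\rho_++\rho_-)$ changes $\beta$ by a factor $1+o(1)$. In the wide case, $\sigma^2\to\frac23$ and $D^2\rho(Dx,\theta)\to\psi(x)^2$ in $L^2$.*

*(d) In the narrow case, $e^{-C/D}\le q\le e^{-c/D}$ and $h\bar\zeta\sim\bar t$. Otherwise $c\le q\le\frac12$. In all cases $\Sigma^2\asymp1/q$.*

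*Proof.* Part (a) follows from (2.3).

(b) A decomposition at the last cut shows that arcs of any prescribed length, from any state, have total weight at most $C$ before the Doob transform. Dropping confinement on a stretch of length at most $2(1\vee\tau)$ costs a factor $Ce^{C/\tau}$. Do this just before $s$ and just before $s+u$, and apply (2.1) or Lemma 2.1(b). In the wide case, Lemma 2.1(a) permits the necessary cuts. For small $s$, use the bound on $\nu$ and the invariance of $dx\,d\theta$ under the free chain.

(c) Unless the channel is wide, $\mathbf P$ is the conditioned ideal chain. The first two statements are then exact, by the renewal-reward theorem. In the wide case, convergence of the kernels and (2.3) show that $h^2\Sigma^2/\bar t$ and the rescaled occupation density converge to their Brownian values $\frac23$ and $\psi^2$. The density converges in $L^1$, hence in $L^2$ by (b). Taking $w=0$ gives the same limits for the ideal chain.

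(d) In the wide case $q=\frac12$. Otherwise, reflection at the first visit to the equator $\{\theta_z=0\}$ shows that a piece visits it with probability exactly $2q$. In the intermediate case this is bounded below.

In the narrow case, a confined chain with $|\theta_\perp(s)|\ge\delta$ must change its direction by $\delta/2$ within arc length $C_\delta D$. We call this a *sharp turn*. The ideal chain makes one in a given unit interval with probability at most $e^{-c_\delta/D}$. The same holds for a piece: truncate its length at $\tau/D$, drop confinement as in (b), and use $1/\tau\ll1/D$. This gives $q\le e^{-c/D}$ and $h\bar\zeta\sim\bar t$.

Conversely, compose $\theta$ with a deterministic rotation through $\pi$, performed within arc length $cD$. The relative entropy of the new law is $O(1/D)$. With probability at least $c$, the new block is confined, flips, and ends in $B$. Hence $q\ge e^{-C/D}$.

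The order of $\Sigma^2$ follows from $\bar\zeta\asymp1$ in the narrow case, and from the summand $U$ otherwise. ∎

The integral in (1.1) without the factor $|\theta\times\theta'|$ is at least $1/|D\Omega|$. By (b), the pairs with $|\theta\times\theta'|\le r$ contribute at most $Ce^{C/\tau}(1+D)^{-2}r^2$ to it. Therefore
$$\mu:=2\beta\bar t^{\,2}/h\qquad\text{satisfies}\qquad ce^{-C/\tau}\varepsilon\le\mu\le Ce^{C/\tau}\varepsilon . \tag{2.4}$$
Furthermore, $\alpha\sim\frac12\mu\Sigma^2(h/\bar t)^3$. Since $\int|\theta\times\theta'|\,d\theta\,d\theta'=\pi/4$, we have proved the statements about $\alpha$ in Theorem 1.2.

### 2.3. Local limit theorem

Until Sect. 3.3 we assume that $\alpha$ is bounded. We define a number of pieces $N$, a height $A$, a coupling $\gamma$ and a limit process $(Z,v)$.

*Brownian case: $\alpha\to0$.* This includes all wide and intermediate channels. Put $N=(2\Sigma/\mu)^{2/3}$, $A=\Sigma\sqrt N$ and $\gamma=1$. Here $Nq\to\infty$. Let $Z$ be standard Brownian motion, with independent fair orientations at distinct positive times.

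*Telegraph case: $\alpha\to\gamma\in(0,\infty)$.* Put $N=1/q$ and $A=\bar\zeta/q$. Let $Z$ move with velocity $v=\pm1$, which changes sign at rate $1$.

In both cases
$$\mu N^2/A\to2\gamma,\qquad K=\varepsilon^{-o(1)},\qquad c\mu^{-1/3}\le A\le CN\le C'/\mu . \tag{2.5}$$
For the second relation in a narrow channel, note that $\alpha\asymp\mu/q$, so that $w\le e^{-c/D}$.

The rescaled path $S_{\lfloor Nt\rfloor}/A$ converges to $Z$. In the Brownian case this is the martingale central limit theorem. In the telegraph case it follows from the law of large numbers between flips. The martingale increments, divided by $A$, have exponential moments $1+O(1/N)$ of every fixed order. Doob's inequality and Lemma 2.3(a) give, for every fixed $r$ and $T$,
$$\mathbf E\exp\Big(\frac r{hA}\max|z|\Big)\le e^{C(r)(1+T)}, \tag{2.6}$$
where the maximum is over the first $TN$ pieces.

For $p>0$ define the Green densities
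$$g_{vv'}(y)\,dy=\frac1N\sum_{k\ge1}e^{-pk/N}\,\mathbf P(S_k/A\in dy,\ v_k=v'\mid v_0=v).$$
Let $\tilde g_{vv'}$ be the contribution of paths with at least one flip.

**Lemma 2.4.** *These densities are uniformly bounded and converge to their counterparts for $(Z,v)$. The convergence is locally uniform on $\mathbb R\setminus\{0\}$ for $g$, and on $\mathbb R$ for $\tilde g$.*

*Proof.* Take $v=+$. Let $u=\sum_{k\ge0}e^{-pk/N}\mathbf P(S_k\in\cdot,\text{ no flip})$. Let $f$ be the law of $S$ at the first flip, with the same discount. Apart from an atom at zero, $u$ has a bounded density. This is clear when $q\ge c$.

In the narrow case, let $\phi$ and $m\sim\bar\zeta$ be the characteristic function and the mean of $\zeta$ given $\iota=0$. Put $1-q'=(1-q)e^{-p/N}$. The terms of $u$ with at least two steps have Fourier transform
$$\frac{(1-q')^2\phi(k)^2}{1-(1-q')\phi(k)}.$$
Because of the summand $U$, replacing the denominator by $q'-imk$ makes an error $O(1\wedge k^{-2})$. Along a subsequence this error converges in $L^1$. By the Riemann–Lebesgue lemma, the density of $u$ at $z$ is
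$$m^{-1}e^{-q'z/m}1_{z>0}$$
plus a bounded term which tends uniformly to zero as $|z|\to\infty$.

Measure heights in units of $1/q$. Then $f$ and $q(u-\delta_0)$ have bounded densities. The measure with at least one flip is a sum of alternating convolutions of $f$ and its reflection, followed by $u$ or its reflection. Its two Fourier transforms are
$$\frac{\hat f\,\overline{\hat u}}{N(1-|\hat f|^2)},\qquad\frac{|\hat f|^2\,\hat u}{N(1-|\hat f|^2)}. \tag{2.7}$$

In the telegraph case, $f$ and $q(u-\delta_0)$ converge in $L^1$ to exponential densities of mass $1/(1+p)$. The convolution series therefore converges uniformly, and the atom contributes $O(q)$.

In the Brownian case put $n=Nq$. Without the discount, $f$ is a bounded probability density with bounded exponential moments and variance $q\Sigma^2$. Let $k$ be the frequency dual to $y$. Then $n(1-|\hat f|^2)\to2p+k^2$, and both expressions in (2.7) tend to $1/(2p+k^2)$. They are bounded by $C/(1+k^2)$ for $|k|\le\sqrt n$. For larger $|k|$ we have $|\hat f|\le1-c$, and Plancherel's theorem bounds the contribution to the density by $Cn^{-1/2}$. The terms $u-\delta_0$ and $f*\delta_0$ obey this last bound directly. ∎

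### 2.4. Excluded volume

Two pieces *collide* if their distance is less than $w$. A piece is *short* if $|\omega|\le\tau\Lambda$ and $\operatorname{diam}\omega\le h\Lambda$. A piece fails to be short with probability smaller than every power of $\varepsilon$.

Fix a short curve. Discretizing with mesh $w$ and using Lemma 2.3(b), we get
$$\int\mathbf P(\text{a short piece, shifted by }hy,\text{ collides with it})\,dy\le\Big(\frac{K\tau}w\Big)^2\frac{Kw^3}{h(1+D)^2}\le K\varepsilon . \tag{2.8}$$

**Lemma 2.5.** *Take two independent strings, each with a fixed number of pieces, with relative initial orientation $\pm$. Shift the second by $hy$ along the channel. Let $I_{ij}(y)$ indicate a collision between their pieces $i$ and $j$. Then*
$$\int\mathbf E\Big[\sum I_{ij}-\max I_{ij}\Big]dy=o(\mu),\qquad\int\mathbf EI_{11}\,dy=\mu_\pm+o(\mu),$$
*where $\frac12(\mu_++\mu_-)\sim\mu$. In the narrow case $\mu_\pm\sim\mu$.*

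*Proof.* Put $\mathbf n=\theta(s)\times\theta'(s')$. A *crossing* is a pair $(s,s')$ with $x(s)=x'(s')$. Its *gap* is
$$|z(s)-z'(s')|\,|\mathbf n_z|/|\mathbf n|,$$
the distance between the two tangent lines. Given the shape of a piece, its transverse position has a density. The area formula, with Jacobian $|\mathbf n_z|$, therefore gives for the first two pieces
$$\int\mathbf E\,\#\{\text{crossings with gap}<r\}\,dy=\frac{2r\bar t^{\,2}}h\int\rho_+(x,\theta)\rho_\pm(x,\theta')|\theta\times\theta'|=:\frac rw\mu_\pm . \tag{2.9}$$
The formula also applies to restricted classes of crossings. Lemma 2.3(c) gives $\frac12(\mu_++\mu_-)\sim\mu$. In the narrow case $\rho_\pm=2\rho1_{\pm\theta_z>0}$, up to $e^{-c/D}$ in $L^1$. Time reversal gives $\rho(x,-\theta)=\rho(x,\theta)$, so $\mu_+\sim\mu_-$.

We compare crossings with collisions. Fix a small $p>0$, and extend the strings by one piece at each end. Discard the following:

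- strings containing a piece which is not short;
- strings violating $|\theta(s)-\theta(s')|\le w^{-p}|s-s'|^{1/3}$;
- pairs $(s,s')$ with $|\mathbf n_z|=O(w^p)$.

The first two have probability smaller than every power of $\varepsilon$. The third contributes $O(K\varepsilon w^p)=o(\mu)$. This follows from (2.9) for crossings, and from the grid argument of (2.8) for collisions.

Consider a remaining pair. Within parameter distance $Cw^{1-2p}$ of it, the map $(s,s')\mapsto R(s)-R'(s')$ is affine up to $O(w^{5/4})$. Its transverse part has smallest singular value at least $cw^p$. Hence a crossing with gap below $w-w^{6/5}$ has a colliding pair within that parameter distance. Conversely, a colliding pair has a crossing nearby with gap below $w+w^{6/5}$. By (2.9), crossings with gap between these two values contribute $o(\mu)$. So do crossings within $\sqrt w$ of the end of a piece.

It remains to bound the second factorial moment of the number of such crossings. Distinct crossings are at parameter distance at least $cw^{6p}$, by local injectivity. Each gives a pair of grid points within distance $Cw$. Let $u$ be the larger of the two arc distances between the crossings, and apply Lemma 2.3(b) to the corresponding curve. Summing over the grid bounds the integrated factorial moment by
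$$K\varepsilon\,w\int_{cw^{6p}}^{K\tau}u^{-1/2}(1\wedge u)^{-\kappa}\,du\le K\varepsilon\,(\varepsilon+w^{1-6p\kappa})=o(\mu).$$
Both assertions follow. ∎

**Lemma 2.6.** *With probability $1-o(1)$, the following holds among the first $TN$ pieces. Whenever points of pieces $i\le j$ are at arc distance at least $1\wedge\tau$ and at distance less than $w$, we have $j-i>\Lambda$, and one of the pieces $i+2,\dots,j-1$ flips.*

*Proof.* Consider $\Lambda+1$ consecutive short pieces. By Lemma 2.3(b), two grid points at arc distance $u\ge\frac12(1\wedge\tau)$ are within $3w$ of each other with probability at most $Kw^3u^{-3/2}$. In the wide case, only pairs in different $\mathsf P_\tau$-stretches need to be counted. The sum is at most $K\varepsilon$ in the wide and intermediate cases. This suffices, because there $N\asymp\varepsilon^{-2/3}$.

In the narrow case such a pair forces a sharp turn. Sum over its location, and choose the stretch which supplies the density bound to be disjoint from it. The bound improves to $K\varepsilon e^{-c/D}$. After multiplication by $N$ it is at most $K\alpha^{1/3}e^{-c/D}$. This tends to zero, since $\log(1/\varepsilon)\le|\log\alpha|+C/D$.

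Finally, a collision without an intervening flip has probability at most $Ce^{-c(j-i)}$. This follows from $q\ge c$, or from the positive drift in the narrow case. Sum over $j-i>\Lambda$. ∎

### 2.5. Functional limit theorem

Let $\ell$ be the occupation density of $Z$ on $[0,T]$. Set
$$H_T=\int\ell^2\,dy\ \text{ (Brownian case)},\qquad H_T=\gamma\int\ell(\ell-1)\,dy\ \text{ (telegraph case)}.$$
In both cases the *mutual energy* of two paths is $2\gamma\int\ell\ell'$.

**Proposition 2.7.** *Let $G$ be a bounded continuous function of the rescaled path of $\lfloor TN\rfloor$ pieces and of its final orientation. Then*
$$\mathbf E[G;\ \text{self-avoidance}]\to\mathsf E[Ge^{-H_T}].$$
*The same holds for finitely many independent strings with prescribed rescaled starting heights. Any chosen self-avoidance and mutual avoidance constraints may be imposed, and $H_T$ is replaced by the sum of the corresponding energies.*

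*Proof.* We write the proof for one string. Additional strings only add chains of Green densities. By tightness we may count only collisions at rescaled heights in a bounded interval, and remove this cutoff at the end. We may also assume that all pieces are short, since the counts below are polynomially bounded in $1/\varepsilon$.

A *contact* is a colliding pair $(i,j)$ with $j\ge i+10$ and a flip among $i+2,\dots,j-1$. By Lemma 2.6, self-avoidance is asymptotically the absence of contacts. Let $n_r$ count the ordered $r$-tuples of contacts whose $2r$ indices are mutually at least $3$ apart. Contacts involving the first piece are negligible, by (2.8) and Lemma 2.4.

*Moments.* First let $G$ be a product of integrals $\int V(t,Z_t)\,dt$, with each $V\ge0$ continuous and compactly supported. Fix the order of the $2r$ indices. For each index $i$, condition on $\omega_i$ and on the triples $i$ and $i+1$. These data are independent for different indices, and independent of the remaining triples.

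Summing over the gaps between the indices gives one factor $Ng$ per gap. The factor is $N\tilde g$ when the gap joins the two ends of one contact. Each integral in $G$ adds a further vertex to this chain. Now integrate the height of the second piece of each contact. It ranges over a set within $K/A=o(1)$ of the height of the first, and by Lemma 2.5 this set has mean measure $(\mu_\pm+o(\mu))/A$.

In the Brownian case the two relative orientations receive equal weights. In the telegraph case $\mu_\pm\sim\mu$, and flips within the conditioned data contribute $O(K\varepsilon q)=o(\mu)$. Each contact thus carries the factor $\mu N^2/A\to2\gamma$.

Lemma 2.4 holds for every $p$. At fixed heights it therefore gives weak convergence in the time variables, together with a uniform bound. Dominated convergence yields Kac's moment formula:
$$\mathbf E[Gn_r]\to\mathsf E[GH_T^r]. \tag{2.10}$$

*Isolation.* Consider the tuples accompanied by another contact which has an index within $2$ of one of theirs. There are three possibilities for the other index of the extra contact.

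1. It is within $4$ of the partner index. Condition on neighbourhoods of both indices. Lemma 2.5 replaces one factor $\mu$ by $o(\mu)$.
2. It is within $4$ of an index of a different contact. Two of the integrated heights are then within $K/A$ of each other, so the contribution vanishes.
3. It is elsewhere. It adds a vertex, whose weight is at most $CK\varepsilon N/A\le K/N\to0$, by (2.8) and (2.5).

Tuples for which these neighbourhoods overlap are negligible in (2.10), because a rescaled time gap tends to zero.

The number of isolated contacts therefore has the factorial moments (2.10). By the case $r=1$, it equals the total number of contacts with probability $1-o(1)$. The variable $H_T$ has all exponential moments: it is at most $T\max\ell$ in the Brownian case, and $\gamma T$ times the number of flips in the telegraph case. Bonferroni's inequalities prove the claim for our $G$. Tightness and the Stone–Weierstrass theorem extend it to all bounded continuous functions of the path.

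To include the final orientation, drop the constraints on $[T-\delta,T]$. By what we have proved, the error vanishes as $\delta\to0$. In the Brownian case the final orientation is asymptotically fair given the past at time $T-\delta$. In the telegraph case it is the sign of $Z_T-Z_{T-\delta}$, up to probability $O(\delta)$. ∎

## 3. Extension of a confined polymer

### 3.1. The one-dimensional models

In the telegraph case put $(a,b)=(a(\gamma),F(\gamma))$. In the Brownian case let $a$ and $b=b^*$ be the free energy and the speed of the Edwards model. We take $v_0=+$.

**Proposition 3.1.**

*(a) $\mathsf Ee^{-H_T}\le e^{-aT+o(T)}$. For every $\delta>0$,*
$$\limsup_{T\to\infty}\frac1T\log\mathsf E\big[e^{-H_T};\ \big||Z_T|-bT\big|\ge\delta T\big]<-a .$$

*(b) For some $\eta>0$ and every $\delta>0$, there are arbitrarily large $T$ and sets of paths*
$$\mathcal G\subset\{Z_T>3\eta,\ -\eta<Z_t<Z_T+\eta\text{ for all }t\}$$
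*such that $\mathsf E[e^{-H_T};\mathcal G,v_T=+]\ge e^{-(a+\delta)T}$. Any two concatenated paths from $\mathcal G$ have mutual energy at most $1/40$.*

*(c) For all $\delta,M>0$ there is $c>0$ such that, for large $T$,*
$$\mathsf P\big(\operatorname{Leb}\{y\text{ between }0\text{ and }Z_T:\ell(y)<c\}\ge\delta T\big)\le e^{-MT}.$$

*Proof. Brownian case.* We use two results of [8], also stated in [9].

- The limit $-a=\lim T^{-1}\log\mathsf Ee^{-H_T}$ exists. Under the Edwards measure, $Z_T/T$ satisfies a large deviation principle with a good rate function vanishing only at $\pm b^*$.
- Fix $\eta,C>0$. Consider the event that $Z_T\ge0$, the path stays in $[-\eta,Z_T+\eta]$, and $\ell\le C$ within distance $\eta$ of $0$ and of $Z_T$. Its weight under $e^{aT-H_T}\mathsf P$ has a positive limit.

These give (a) and (b), on choosing $4\eta C^2\le1/40$.

For (c), consider the local time gained between the hitting times of $j$ and $j+1$. Let $V_j$ be the measure of the subset of $[j,j+1]$ where it is less than $c$. The $V_j$ are i.i.d., lie in $[0,1]$, and tend to zero with $c$ by the Ray–Knight theorem. Apply Chernoff's bound to $\sum_{j\le C'T}V_j$, where $C'$ is chosen so that $\mathsf P(|Z_T|>C'T)\le e^{-2MT}$. Treat negative heights in the same way.

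*Telegraph case.* Part (c) holds with $c=1$. For the rest we count crossings level by level, in the spirit of [5]. Under $e^{a'T}dT\,\mathsf P$, a path has density $e^{(a'-1)T}$ with respect to Lebesgue measure on its turning heights and its endpoint.

A *bridge* is a path which starts at its minimum and ends at its maximum. Cut a bridge at a level which it crosses $2m+1$ times. The part below that level consists of the initial strand and $m$ ordered arcs. As the level rises, a new local minimum can be inserted in $m+1$ ways. A local maximum taking $m+1$ arcs to $m$ also occurs in $m+1$ ways. (This is the encoding of [4].) Since $T=\int(2m+1)\,dy$, bridges of height $y$, weighted by $e^{-H}$, have total weight $(e^{yJ})_{00}$, where
$$J_{m,m+1}=J_{m+1,m}=m+1,\qquad J_{mm}=(2m+1)(a'-1-2\gamma m).$$
The operator $J$ has compact resolvent. Its top eigenvalue $\chi(a')$ is simple, with a positive eigenvector, and is analytic in $(a',\gamma)$. By (1.2), $\chi(a)=0$ and $\chi'(a)=1/b$. In particular, $F$ is continuous. The spectral theorem gives
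$$ce^{\chi y}\le(e^{yJ})_{00}\le e^{\chi y}.$$
At $a'=a$, bridges of height greater than $3$ thus have infinite total weight. Concatenated bridges have no mutual energy, so (b) follows.

For (a), use the Hammersley–Welsh decomposition [6]. Between its two global extrema, a path is a bridge of height $y$, possibly reflected. Each of the two remaining parts splits into bridges of decreasing heights $y_j$. These lie in the range of the main bridge, so each adds at least $2\gamma y_j$ to the energy. Also $y-\sum y_j\le|Z_T|\le y$. Consequently,
$$\int_0^\infty e^{a'T}\,\mathsf E\,e^{-H_T+r|Z_T|}\,dT\le2\exp\Big(\frac2{2\gamma-\chi-|r|}\Big)\int_0^\infty e^{(\chi+r)y}\,dy,$$
provided $\chi+|r|<2\gamma$. This is finite for $a'=a-br-\delta|r|/2$ and small $r\ne0$. Since $H_T$ increases with $T$ and $Z$ is Lipschitz, the expectation is $O(e^{-a'T})$. Chebyshev's inequality, with both signs of $r$, gives the second part of (a). Taking $r=0$ and $a'<a$ gives the first. ∎

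### 3.2. Long strings

Let $\mathcal A_k$ be the event that the first $k$ pieces form a self-avoiding curve. Let $\mathcal B_k(\delta)$ be the event that their extension and $h|S_k|$ both lie between $(b-\delta)hAk/N$ and $(b+\delta)hAk/N$.

**Proposition 3.2.** *For every $\delta>0$ there is $c>0$ with the following property. For every $\delta'>0$, far enough along the sequence and for all large $k$,*
$$\mathbf P(\mathcal A_k)\ge e^{-(a+\delta')k/N},\qquad\mathbf P(\mathcal A_k\setminus\mathcal B_k(\delta))\le e^{-(a+c)k/N}.$$

*Proof.* Group the pieces into $M$ *segments* of $\lfloor TN\rfloor$ pieces, with $T$ large and fixed. The *body* of a segment is the segment without its last piece. Up to translation and orientation, the data consisting of the body, the rescaled displacement $Y_m$ and the change of orientation are i.i.d.

*Lower bound on the probability.* Take $\mathcal G$ from Proposition 3.1(b), and approximate it in measure by a continuity set within the same open corridor. Let $G_m$ be the event that segment $m$ keeps the orientation $+$, has its rescaled path in this set, and has a self-avoiding body made of short pieces. These events are independent. By Proposition 2.7, each has probability at least $e^{-(a+\delta'/2)T}$.

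Let $E_m$ be the event that the last piece of segment $m$ is not short, or that this piece and the two adjacent bodies fail to be self-avoiding together. Apply Proposition 2.7 on $[0,2T]$. The bound on the mutual energy gives
$$\mathbf P(E_m\mid G_m\cap G_{m+1})\le\tfrac18 .$$
Given all the $G_m$, the events $E_m$ are one-dependent. By the Lovász local lemma, with probability at least $2^{-M}$ none of them occurs. The corridors then separate all other parts of the curve, so it is self-avoiding. Take $T$ large.

*Upper bound on the probability.* We prove the bound with $C\delta$ in place of $\delta$, for $\delta<b/10$. The *overlap* of two strings is the length of the intersection of the intervals between their rescaled endpoints.

Call a segment $\Gamma$ *opaque* if the following holds for every starting height within $3bT$ of its own, and for either orientation. With conditional probability at most $e^{-(a+2c_1)T}$, an independent segment has a self-avoiding body, this body avoids that of $\Gamma$, and their overlap is at least $\delta T$. We claim that, for some $c_1\in(0,1)$ and all large $T$,
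$$\mathbf P(\Gamma\text{ is not opaque})\le e^{-(a+2c_1)T}. \tag{3.1}$$

Let $\Phi(\Gamma,y)$ be the analogous conditional probability for a string of duration $T-2$, started at $y$, with overlap at least $\delta T/2$. Apply Proposition 2.7 to $\Gamma$ and several independent copies of this string. For almost every $y$, all moments of $\Phi$ converge. Hence $\Phi$ converges in law to
$$\Phi_\infty=\mathsf E\Big[e^{-H-2\gamma\int\ell\ell^\Gamma};\ \text{overlap}\ge\delta T/2\ \Big|\ \Gamma\Big].$$
By Proposition 3.1(c), both local times are at least $c$ on a set of length $\delta T/4$, apart from events of probability $e^{-(2a+10)T}$. Thus $\Phi_\infty\le\frac12e^{-(a+3c_1)T}$ outside a set of $\Gamma$ of that probability. Integrate over $y$ and use Markov's inequality. Except with probability $e^{-(a+2)T}$,
$$\operatorname{Leb}\{|y|\le4bT:\Phi(\Gamma,y)>e^{-(a+3c_1)T}\}\le e^{-(a+3)T}.$$

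Now take a segment started at any of the prescribed heights. Its body contains the string of duration $T-2$ which begins after $j$ pieces, for every $j\le N$. Choose $j$ uniformly. By Lemma 2.4, the starting height of this string has a bounded density. By (2.6), the two omitted stretches move by at most $\delta T/4$ each, except with probability $e^{-(a+3)T}$. This proves (3.1).

Call a segment *regular* if it is opaque and $||Y_m|-bT|\le\delta T$. Call it *defective* if it is not regular, or if it overlaps an earlier regular segment by at least $2\delta T$. By rounding endpoints to integers, the relevant earlier segments can be represented by $O(T^2)$ of them.

Condition on the earlier segments. By Propositions 2.7 and 3.1(a), the next body is self-avoiding with probability at most $e^{-aT+o(T)}$. By these propositions, (3.1) and the definition of opacity, the probability that it is self-avoiding, avoids the earlier bodies and belongs to a defective segment is at most $e^{-(a+c_1)T}$. Here we decrease $c_1$ if necessary.

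Hölder's inequality and (2.6) now give $r>0$, independent of $T$, such that
$$\mathbf E\Big[\exp\Big(r\sum_{m\text{ defective}}(T+|Y_m|)\Big);\mathcal A_k\Big]\le e^{(-aT+o(T))M}. \tag{3.2}$$
For large $T$, the sum is therefore at most $\delta TM$, outside a part of $\mathcal A_k$ of probability $e^{-(a+r\delta/2)TM}$. By (2.6) with a large exponent, we may also assume that no segment, including the last incomplete one, oscillates by more than $\delta TM$.

On the remaining event $\sum|Y_m|\le(b+2\delta)TM$, which bounds the extension from above. At least $(1-\delta)M$ segments are not defective. Their intervals have lengths at least $(b-\delta)T$ and pairwise overlaps below $2\delta T$. The range $W$ of the partial sums of the $Y_m$ is therefore at least $(b-C\delta)TM$. Finally,
$$\Big|\sum Y_m\Big|\ge2W-\sum|Y_m|\ge(b-C\delta)TM.\qquad∎$$

**Remark 3.1.** In the telegraph case, fix $\delta$ and an arbitrarily large $c$. If $\gamma$ is large enough, the upper bound holds with this $c$ and with $(a,b)$ replaced by $(0,1)$. Indeed, $H_T\ge\gamma(T-|Z_T|)$, and the mutual energy is at least $2\gamma$ times the overlap. Thus $c_1$ can be taken to infinity with $\gamma$. The constants in (2.6) do not depend on $\gamma$, so (3.2) holds with $r$ as large as we wish.

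### 3.3. Proof of Theorems 1.1 and 1.2

*Bounded $\alpha$.* Multiply the unnormalized polymer measure by the exponential factor in $L$ used to normalize $Q$. Let $Z_L$ be its total mass. Prefactors depending on $(D,w)$ do not matter, since $L\to\infty$ first.

The function $\varphi$ is bounded and $\nu$ has a bounded density. Hence $Z_L$ is at least a constant times the $\mathbf P$-probability of self-avoidance on $[0,L]$. The lengths of the pieces are one-dependent and have exponential moments. So $k=\lceil(1+\delta')L/\bar t\rceil$ pieces cover $[0,L]$, except with probability $e^{-c(\delta')k}$. As $N\to\infty$, Proposition 3.2 gives
$$Z_L\ge\exp\big(-(a+C\delta')L/(N\bar t)\big).$$

For the upper bound, drop the constraints in the last incomplete block and expand $Q=Q'+Q''$. A chain then consists of an initial stretch, $k$ pieces and a final stretch. By (2.3) and Lemma 2.3(a), outside a set of weight $\exp(-c(\delta')AL/(N\bar t))$ we have:

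- $|k-L/\bar t|\le\delta'L/\bar t$;
- both end stretches have diameter at most $\delta'hAL/(N\bar t)$.

Since $A\to\infty$, this exceptional weight is exponentially small compared with $Z_L$. Apply Proposition 3.2 to each remaining $k$, and choose $\delta'$ much smaller than its constant $c$. With probability exponentially close to one, both $X_L/L$ and $|z(L)|/L$ are within a factor $1\pm C\delta$ of
$$\frac{bhA}{N\bar t}\sim\begin{cases}b^*\alpha^{1/3}&\text{in the Brownian case},\\ F(\alpha)&\text{in the telegraph case}.\end{cases}\tag{3.3}$$

*The case $\alpha\to\infty$.* The channel is narrow, and $\mathbf P$ does not depend on $w$. Call a piece bad if it visits the equator, or if it contains an arc of length $\frac12$ on which $\int|\theta_z|<D$.

The first event has probability $2q$. For the second, divide the arc into intervals of length $CD^2$. For the ideal chain, each has conditional probability at least $\frac12$ that the average of $|\theta_z|$ exceeds $20D$. Truncate the length of the piece at $D^{-2}$ and drop confinement as in Lemma 2.3(b). The second event then has probability at most $e^{-c/D^2}=o(q)$.

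By the local lemma, $k$ pieces contain no bad one with probability at least $e^{-5qk}$. Such a string is self-avoiding. Indeed, each unit arc contains a whole piece, which advances by at least $h\ge w$, or half a unit of one piece, which advances by at least $D\ge w$.

For the upper bound, reduce the thickness to $w\gamma/\alpha$, with $\gamma$ large and fixed. This only enlarges $\mathcal A_k$. By Remark 3.1, the probability of self-avoidance with relative extension or relative end-to-end distance outside $1\pm\delta$ is at most $e^{-6qk}$. The passage to fixed length is as above.

Finally, $a(\alpha)\le1$ in (1.2), which implies $F(\alpha)\ge1-1/(3\alpha)$. This proves Theorem 1.1 in the present case, and shows that $F(\alpha)\to1$.

*Matching at small $\alpha$.* Let $\alpha_j\downarrow0$. Since $\alpha$ is linear in $w$, the value $\alpha_j$ is attained in every sufficiently narrow channel. By the telegraph case, we can choose $D_j\to0$ so that the corresponding relative extension is within a factor $1\pm1/j$ of $F(\alpha_j)$. The resulting sequence belongs to the Brownian case. By (3.3), $F(\alpha_j)\sim b^*\alpha_j^{1/3}$.

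Both lines of (3.3) are therefore asymptotic to $F(\alpha)$, and both theorems are proved. ∎

## Appendix. Heuristic meaning of the scaling parameter

The following picture, from [18, 19], is not used in the proofs. Two thin unit rods with directions $\theta,\theta'$ overlap when their relative position lies in a set of volume $2w|\theta\times\theta'|$. Averaging over the cross-section, a chain with longitudinal occupation density $\ell$ has about $\beta\int\ell^2$ contacts. If these are Poissonian, self-avoidance produces the weight $\exp(-\beta\int\ell^2)$. For a diffusion with constant $\sigma^2$, Brownian scaling gives a speed proportional to $(\beta\sigma^2)^{1/3}$. In a narrow channel $\sigma^2$ is the mean distance between hairpins, so $\alpha$ is the order of the number of contacts created by one fold.
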